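\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Beyond the Chiellini condition: quadratically damped oscillators with closed form amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textit{We determine when the successive amplitudes of $\ddot x+f(x)\dot x|\dot x|+g(x)=0$ are related by a closed form expression. For polynomial $f\not\equiv0$ and $g$ this happens near the origin exactly when the origin is a centre or $g=\mu fF(1+\epsilon F)$, where $F=\int_0^xf$, $\mu>0$ and $\epsilon\in\{0,1,-1\}$. The value $\epsilon=0$ is the known Chiellini case, and the other two are also solved by the Lambert $W$ function. For piecewise analytic coefficients we find a continuum of solvable cases. The impossibility statements hold even if quadratures, elliptic functions and solutions of linear differential equations are allowed.}
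\end{abstract}

\paragraph{Mathematics Classification (2010):} 34C15, 34A05, 12H05.

\section{Introduction}

Oscillators with a drag proportional to the square of the velocity have received steady attention \cite{Klotter,Cveticanin,KR,PGG,Takahashi,GFG}. Such a drag takes the place of viscous friction when a body moves quickly through air or water. With a position dependent coefficient it leads to the equation
\be\label{osc}\ddot x+f(x)\dot x|\dot x|+g(x)=0.\ee
Since the drag reverses with the velocity, the motion must be followed one half cycle at a time. Each half cycle has its own constant of motion, which ties one maximum displacement to the next through a transcendental equation.

For constant $f$ and a linear spring, Cveticanin \cite{Cveticanin} solved this equation by the Lambert function $W$, the multivalued inverse of $z\mapsto ze^z$ \cite{Corless}. Pandey, Ghose Choudhury and Guha \cite{PGG} extended the solution to all pairs obeying the Chiellini condition \cite{Chiellini},
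\be\label{chi}\frac{d}{dx}\Big(\frac gf\Big)=\mu f,\ee
and proposed restoring forces with a real power as the next problem. For the force $\sgn(x)|x|^\alpha$, Kovacic and Rakaric \cite{KR} had related consecutive amplitudes implicitly through incomplete gamma functions, and further energy functions are computed in \cite{PGG2}. Takahashi \cite{Takahashi} found exponential potentials for which the motion is given by elementary and elliptic functions. Particular elliptic solutions for forces of mixed parity appear in \cite{LC}, and basins of attraction are studied in \cite{GFG}. To our knowledge no necessary condition for the explicit solvability of the amplitude equation has been given.

In this paper we obtain a condition which is both necessary and sufficient. It applies whenever, on each side of the origin, $g/f$ is a product of powers of algebraic functions of $F=\int_0^xf$. This covers all polynomial coefficients, all power laws and all Chiellini pairs. Centres aside, a half cycle is solvable exactly when an extended Chiellini condition with a free real exponent $c$ holds on the side where the half cycle ends (Theorem \ref{main}). The condition (\ref{chi}) is the case $c=1$. If $f$ and $g$ are analytic at the origin, then solvability of a full cycle leaves only
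\be\label{list}g=\mu fF(1+\epsilon F),\qquad \mu>0,\quad\epsilon\in\{0,1,-1\}\ee
(Theorem \ref{analytic}). For instance, the Helmholtz oscillator $\ddot x+\gamma\dot x|\dot x|+x+\gamma x^2=0$ is solvable. With constant drag, the Duffing oscillator, the pendulum and the pure powers $\alpha\ne1$ are not.

The necessity proof follows the descent method of Liouville and Rosenlicht \cite{Rosenlicht}, by which $W$ itself is shown not to be expressible by quadratures \cite{BCDJ}; see \cite{JK} for recent related results. Here $W$ is instead one of the permitted operations. The device of attaching a commuting derivation to each operation, including Lambert and elliptic ones, is used by Hebisch \cite{Hebisch} for integration in finite terms.

The paper is arranged as follows. Section 2 recalls the Hamiltonians of the two half cycles and defines closed forms. In Section 3 we separate closed from damped orbits and solve the amplitude equation under the extended condition. Section 4 contains a general theorem on inversion in closed form. In Section 5 it is applied to obtain the classification, and examples are given.

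\section{The Hamiltonians and the turning points}

Let $f$ and $g$ be continuous on $(-r,r)$ and real analytic on each of the sides $J_\pm=\{0<\pm x<r\}$. We assume $xg(x)>0$ and $f(x)\neq0$ for $x\ne0$. The assumption on $f$ holds for small $r$ if $f\not\equiv0$ is analytic at the origin. We decrease $r$ whenever convenient. As in \cite{PGG}, put
\be F(x)=\int_0^xf(s)\,ds,\qquad V^\pm(x)=\int_0^xe^{\pm2F(s)}g(s)\,ds.\ee
Differentiation shows that $H^\pm=\frac12e^{\pm2F}\dot x^2+V^\pm$ is conserved while $\pm\dot x>0$. A half cycle which starts from rest at a point $x_i\in J_\mp$ near the origin therefore ends at the point $x_{i+1}=\sigma_\pm(x_i)\in J_\pm$ determined by
\be\label{turn}V^\pm(x_{i+1})=V^\pm(x_i).\ee
The half cycle maps $\sigma_\pm$ are analytic and decreasing. The full cycle map is $\sigma_+\circ\sigma_-$, and the origin is a centre when this is the identity.

On each side $u=F(x)$ is an analytic coordinate, so we may write $g=f\,\Phi_\pm(F)$ on $J_\pm$. For the classification we shall assume the following.

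\medskip
\noindent\textbf{(H)} \textit{Each of $\Phi_\pm$ is a finite product of constant powers of algebraic functions of $u$.}
\medskip

\noindent This holds for polynomial $f$ and $g$, because $F$ and $g/f$ are then algebraically dependent. It also holds for power laws and, with arbitrary $f$, under (\ref{chi}).

We next fix the meaning of a closed form. Call the four functions
\be\label{adm}w(z)=1,\qquad \frac1z,\qquad 1+\frac1z,\qquad (4z^3-pz-q)^{-1/2}\quad(p^3\ne27q^2)\ee
\emph{admissible}.

\begin{defn}
An analytic function $y(s)$ has a \emph{closed form} if, on some disc centred in its domain, it belongs to the last member of a chain $\C(s)=K_0\subset\dots\subset K_n$ of differential fields of meromorphic functions, where each $K_j$ is generated over $K_{j-1}$ by
\begin{itemize}
\item[(a)] an algebraic element, or
\item[(b)] a nonconstant $\theta$ with $w(\theta)\theta'\in K_{j-1}$ for an admissible $w$, or
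\item[(c)] a fundamental system of solutions of a homogeneous linear differential equation with coefficients in $K_{j-1}$.
\end{itemize}
\end{defn}

The four choices in (b) supply integrals, exponentials, all branches of $W$, and elliptic functions. Indeed $\theta=W(v)$ satisfies $(1+1/\theta)\theta'=v'/v$. Step (c) supplies, among others, the Bessel and hypergeometric functions. Closed forms may be composed, since a chain can be pulled back along a change of variable.

We say that a half cycle or full cycle map $\sigma$ is \emph{solvable} if $F(\sigma(x))$ has a closed form as a function of $F(x)$. This is the sense in which the Chiellini case is solved in \cite{PGG}. When $f$ is a polynomial or a power of $|x|$, it simply means that $\sigma$ has a closed form.

\section{Quadratic damping and the Lambert function}

\subsection{Closed and damped orbits}

We first set aside the centres.

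\begin{lem}\label{centre}
Near the origin the following are equivalent: (i) the origin is a centre; (ii) $F\circ\sigma_+=F$ or $F\circ\sigma_-=F$; (iii) $f$ changes sign at $0$ and $\Phi_+=\Phi_-$. In this case both identities in (ii) hold.
\end{lem}

\begin{proof}
Under (i) the map $\sigma_+=\sigma_-^{-1}$ preserves both $V^+$ and $V^-$. Differentiating these two identities and dividing gives $e^{4F\circ\sigma_+}=e^{4F}$, which is (ii). Under (ii), $F$ takes the same values on both sides, so $f$ changes sign. Differentiating (\ref{turn}) with respect to $u=F$ then gives $\Phi_+=\Phi_-$. Under (iii) both $V^+$ and $V^-$ are functions of $F$ alone. Each of $\sigma_\pm$ thus sends a point to the point on the other side with the same value of $F$, and (i) follows.
\end{proof}

In particular the maps of a centre are solvable, being the identity in the variable $F$.

\subsection{Analytic results based on an extended Chiellini condition}

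For real constants $a$ and $c$ consider the condition
\be\label{L}\frac{d}{dx}\Big(\frac gf\Big)=\Big(\frac{c-1}{F+a}+\frac1{F+a\pm c/2}\Big)g\qquad\mbox{on }J_\pm,\ee
which we call $(L_\pm)$. The constants in $(L_+)$ and $(L_-)$ need not be the same. For $c=1$ it says $g/f=\mu(F+a\pm\frac12)$, which is (\ref{chi}). For any $c$, once $r$ is so small that $F+a\neq0$ on $J_\pm$, it integrates to
\be\label{gL}g=Af\,|F+a|^c\Big(1\pm\frac{c}{2(F+a)}\Big),\qquad A\ne0.\ee
Now $e^{\pm2F}g$ is an exact derivative, and on $J_\pm$ we have
\be\label{VL}V^\pm=\pm\frac A2\big(|F+a|^ce^{\pm2F}-|a|^c\big).\ee
If $a=0$, the finiteness of $V^\pm(0)$ forces $c\ge0$, and we read $0^0=1$.

For $c=0$, equation (\ref{turn}) is solved by a logarithm. For $c\ne0$ put $\zeta=\pm2(F+a)/c$. Then
$$|F+a|^ce^{\pm2F}=e^{\mp2a}\Big(\frac{|c|}2|\zeta|e^\zeta\Big)^c,$$
so (\ref{turn}) prescribes the value of $|\zeta|e^\zeta$ at $x_{i+1}$. The sign $\eta$ of $\zeta$ is constant on $J_\pm$. So is the sign of $\zeta+1$, because the last factor in (\ref{gL}) is $1+1/\zeta$ and $g\ne0$. We arrive at the following result.

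\begin{prop}\label{formula}
If $(L_\pm)$ holds with $c\ne0$, the half cycle ending in $J_\pm$ satisfies
\be\label{W}F(x_{i+1})=-a\pm\frac c2\,W\!\left(\frac{2\eta}{|c|}\,e^{\pm2a/c}\Big[|a|^c\pm\frac2AV^\pm(x_i)\Big]^{1/c}\right).\ee
The branch is $W_0$ if $\zeta>-1$ on $J_\pm$ and $W_{-1}$ if $\zeta<-1$. If $c=0$, then $F(x_{i+1})=\pm\frac12\log\big(1\pm2V^\pm(x_i)/A\big)$.
\end{prop}

The side from which the half cycle starts enters only through the quadrature $V^\pm(x_i)$. For a motion launched from the origin with small velocity $\dot x_0$, the first amplitude is obtained on replacing $V^\pm(x_i)$ by $\dot x_0^2/2$.

\section{Analysis of the inversion problem}

To prove a converse we study equations of the type (\ref{turn}) in general.

\begin{theorem}\label{inv}
Let $U$ and $\tilde U$ be nonconstant analytic functions such that $U''/U'$ and $\tilde U''/\tilde U'$ are algebraic. Let $y(s)$ be an analytic solution of $U(y)=\tilde U(s)$. Then $y$ has a closed form if and only if $y$ is algebraic or
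\be\label{crit}\frac{U'}{c_1U+c_0}=w(R)R'\ee
for an admissible $w$, a nonconstant algebraic function $R$ and constants $(c_0,c_1)\ne(0,0)$.
\end{theorem}

Sufficiency is immediate. The function $T=\tilde U(s)$ has a closed form. Under (\ref{crit}), $\theta=R(y)$ satisfies $w(\theta)\theta'=T'/(c_1T+c_0)$, and $y$ is algebraic over $\C(\theta)$. The rest of this section proves necessity.

\subsection{Algebraic preliminaries}

We use two facts about functions on a complete nonsingular curve over an algebraically closed field containing $\C$. Call a differential \emph{simple} if it has at most simple poles. Logarithmic differentials are simple, and so is $w(R)\,dR$ for the elliptic $w$, which has no poles.
\begin{itemize}
\item[(R1)] If $dR$ is simple then $R$ is constant, since a pole of $R$ is a multiple pole of $dR$.
\item[(R2)] If $dR/R+\lambda\,dS/S=0$ with $\lambda\in\C\setminus\mathbb Q$, then $R$ and $S$ are constant, since the residues of $dR/R$ and $dS/S$ are integers.
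\end{itemize}
We also need a standard specialization argument. A bar denotes algebraic closure.

\begin{lem}\label{spec}
Let $k\supset\C$ be algebraically closed, let $y$ be transcendental over $k$, and let $\partial=\partial/\partial y$ on $\overline{k(y)}$. If a finite system of polynomial differential equations and inequations with coefficients in $\overline{\C(y)}$ has a solution in $\overline{k(y)}$, then it has one in $\overline{\C(y)}$.
\end{lem}

\begin{proof}
Choose $y_0\in\C$ at which the minimal polynomials over $k(y)$ of the components of the solution are regular and have simple roots. Embed $\overline{k(y)}$ in the field of Puiseux series in $y-y_0$ over $k$. Then $\overline{\C(y)}$ becomes the field of algebraic series with complex coefficients. By the implicit function theorem, the Taylor coefficients of the solution lie in a finitely generated $\C$-algebra $B\subset k$.

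Enlarge $B$ to contain the coefficients of the minimal polynomials, with denominators cleared. Adjoin also the inverse of one nonzero coefficient of each of these polynomials, and of each series which is required not to vanish. By the Nullstellensatz there is a $\C$-algebra homomorphism $B\to\C$. Applied to the coefficients, it gives algebraic series over $\C$ which solve the system.
\end{proof}

\subsection{Commuting derivations}

Suppose that $y$ has a closed form and that (\ref{crit}) has no solution. In particular $U$ is not algebraic, for otherwise we could take $w=1$ and $R=U$. We must show that $y$ is algebraic. Put
$$T=U(y)=\tilde U(s),\qquad N=U'(y),\qquad h=(U''/U')(y).$$
With primes on these elements denoting $d/ds$, we have
\be\label{TN}T'=Ny',\qquad N'=hNy',\qquad T''/T'\in\overline{\C(s)},\qquad h\in\overline{\C(y)}.\ee

We work in an algebraic closure of the field of meromorphic functions on the disc. The derivation $d/ds$ extends to it uniquely, and its constants are $\C$. Insert $T'$ and then $T$ at the bottom of the chain for $y$, and replace each field by its algebraic closure. This gives a chain of algebraically closed differential fields
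$$K_0=\overline{\C(s)}\subset K_1=\overline{K_0(T')}\subset K_2=\overline{K_1(T)}\subset\dots\subset K_n\ni y.$$
Every nontrivial step is of type (b) or (c), followed by algebraic closure, and the first two are of type (b). It suffices to show that $y\in K=K_j$ implies $y\in k=K_{j-1}$ for $j\geq1$.

Let $\delta$ be any derivation of $K(T)$ which vanishes on $k$ and commutes with $d/ds$. Since $\delta(T''/T')=0$, the quotient $(\delta T)'/T'$ is constant. Hence
\be\label{xi}\delta T=\xi(T),\qquad \xi(T)=m_1T+n_1,\ee
with complex $m_1,n_1$. As $h$ is an algebraic function of $y$, we have $(h\,\delta y)'=\delta(hy')$, and by (\ref{TN}) this equals $(\delta N/N)'$. So
\be\label{m2}m_2=h\,\delta y-\delta N/N\ee
is constant. Using (\ref{TN}) again,
$$(N\delta y-\delta T)'=y'(hN\delta y-\delta N)=m_2T'.$$
Consequently, for a constant $n_2$,
\be\label{ell}N\delta y=\ell(T),\qquad \ell=\xi+\chi,\qquad\chi(T)=m_2T+n_2.\ee

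\subsection{Steps of type (b)}

Let $K=\overline{k(\theta)}$ with $\theta\notin k$ and $w(\theta)\theta'\in k$. Define $\delta$ on $K$ by $\delta|_k=0$ and $\delta\theta=1/w(\theta)$. Its commutator with $d/ds$ vanishes on $k$ and on $\theta$, hence on $K$. The case $T\notin K$ can occur only for $j=1$, where we take $\theta=T'$ and $\delta T'=T'$. We then extend $\delta$ to $K(T)$ by $\delta T=T$, which preserves the commutation.

Suppose $y\in K\setminus k$. Then $K=\overline{k(y)}$ and $\delta y\neq0$, and $\partial=(\delta y)^{-1}\delta$ restricts to $\partial/\partial y$ on $K$. Also $N=T'/y'\in K$. For a polynomial $P(T)=P_1T+P_0$ with complex coefficients, (\ref{xi})--(\ref{ell}) give
\be\label{key}\partial\Big(\frac PN\Big)+h\,\frac PN=\frac{P_1\xi+m_2P}{\ell}.\ee

\emph{Case 1: $\ell$ is constant, or $\xi$ is a constant multiple of $\ell$.} For $P=\ell$ the right side of (\ref{key}) is a constant $c_1$. Thus $\rho=\ell/N=\delta y\in K$ and $\theta$ satisfy
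$$\partial\rho+h\rho=c_1,\qquad \rho\,w(\theta)\,\partial\theta=1,\qquad\partial\theta\ne0.$$
We clear denominators in the second equation, and square it in the elliptic case. By Lemma \ref{spec} the system has a solution $(\rho_0,R)$ in algebraic functions of $y$. The first equation says $(U'\rho_0)'=c_1U'$, so that $U'\rho_0=c_1U+c_0$. The second then gives (\ref{crit}), a contradiction.

\emph{Case 2: $\ell$ is not constant, and $\xi,\ell$ are linearly independent.} Now $T\in K$ by (\ref{ell}), and $\xi,\chi$ are linearly independent. Put $\rho=\chi/N$. Using (\ref{key}) with $P=\chi$, together with $\partial T=\xi N/\ell$, we find
\be\label{sys}\partial\rho+h\rho=m_2,\qquad\frac1\rho=\Big(\frac1{\xi(T)}+\frac1{\chi(T)}\Big)\partial T,\qquad\partial T\neq0.\ee
Lemma \ref{spec} provides a solution $(\rho_0,\tau)$ of (\ref{sys}) in $\overline{\C(y)}$. As before $U'\rho_0=m_2U+c_0$, so
\be\label{two}\frac{U'}{m_2U+c_0}=\Big(\frac1{\xi(\tau)}+\frac1{\chi(\tau)}\Big)\tau'.\ee
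If one of $m_1,m_2$ is zero, the other is not. The right side of (\ref{two}) is then a nonzero constant multiple of $(1+1/R)R'$, with $R$ an affine function of $\tau$. This is again (\ref{crit}).

Hence $m_1m_2\ne0$, and (\ref{two}) integrates to $m_2U+c_0=C\chi(\tau)\,\xi(\tau)^{m_2/m_1}$. Since $U$ is not algebraic, $m_2/m_1\notin\mathbb Q$.

We claim that $\rho=\rho_0$. Otherwise Lemma \ref{spec}, applied to $\rho-\rho_0$, gives a nonzero algebraic $\rho_1$ with $\partial\rho_1+h\rho_1=0$. Then $U'\rho_1$ is constant, so $U'$ is algebraic, and so is $U=(U'\rho_0-c_0)/m_2$. This proves the claim.

Subtracting the second equations in (\ref{sys}) for $T$ and for $\tau$ now gives
$$\frac1{m_1}\,\partial\log\frac{\xi(T)}{\xi(\tau)}+\frac1{m_2}\,\partial\log\frac{\chi(T)}{\chi(\tau)}=0.$$
By (R2) both quotients lie in $k$. If $t_1\ne t_2$ are the roots of $\xi$ and $\chi$, this means
$$T-t_1=\kappa_1(\tau-t_1),\qquad T-t_2=\kappa_2(\tau-t_2),\qquad\kappa_1,\kappa_2\in k.$$
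Since $\tau\notin k$, subtraction yields $\kappa_1=\kappa_2=1$. Thus $U(y)=T=\tau$ is algebraic over $\C(y)$, a contradiction.

Both cases being impossible, $y\in k$.

\subsection{Steps of type (c)}

Here $T\in k$ and $K=\overline E$, where $E/k$ is a Picard--Vessiot extension. Its Galois group $G$ is connected because $k$ is algebraically closed. We use three standard facts \cite[Chapter 1]{vdPS}. The Lie algebra $\mathfrak g$ of $G$ consists of the $k$-derivations of $E$ which commute with $d/ds$. The fixed field of a closed normal subgroup is a Picard--Vessiot extension of $k$ whose group is the quotient. A Picard--Vessiot extension with connected solvable group is obtained by adjoining algebraic elements, integrals and exponentials of integrals.

Each $\delta\in\mathfrak g$ extends uniquely to $K$, still commuting with $d/ds$, and has $\xi=0$. By (\ref{m2}) and (\ref{ell}), there are constants $m,n$ with $N\delta y=mT+n$ and $\delta N/N=h\,\delta y-m$. For two such derivations this gives
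$$N\,[\delta,\tilde\delta]y=m\tilde n-\tilde mn.$$
Therefore $m=0$ on the derived algebra $\mathfrak g'$, and the second derived algebra $\mathfrak g''$ annihilates $y$. It then annihilates the coefficients of the minimal polynomial of $y$ over $E$. These coefficients are thus fixed by the second derived subgroup $G''$, which is connected and has Lie algebra $\mathfrak g''$.

Since $G/G''$ is connected and solvable, $y$ lies in a chain over $k$ with steps of types (a) and (b) only. The preceding subsection applies to each of these steps and gives $y\in k$. The proof of Theorem \ref{inv} is complete. \qed

\section{Classification of the solvable oscillators}

\subsection{Half cycles}

\begin{theorem}\label{main}
Assume (H). The half cycle map $\sigma_\pm$ is solvable if and only if the origin is a centre or $(L_\pm)$ holds for some real $a$ and $c$.
\end{theorem}

\begin{proof}
Sufficiency follows from Lemma \ref{centre} and Proposition \ref{formula}, since by (H) the quadrature $V^\pm(x_i)$ has a closed form in $F(x_i)$.

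For necessity write $u=F(x)$ and $v=F(\sigma_\pm(x))$. Equation (\ref{turn}) becomes $U(v)=\tilde U(u)$, where
$$U'(v)=e^{\pm2v}\Phi_\pm(v),\qquad\tilde U'(u)=e^{\pm2u}\Phi_\mp(u).$$
By (H) the differentials $d\Phi_\pm/\Phi_\pm$ are algebraic and simple, so Theorem \ref{inv} applies.

Suppose that $v(u)$ is algebraic. The logarithmic derivative of $U'(v)v'=\tilde U'(u)$ shows that $d(v-u)$ is simple. By (R1), $v-u$ is constant, and the constant is zero because $u$ and $v$ tend to zero together. By Lemma \ref{centre} the origin is a centre.

Otherwise (\ref{crit}) holds. Writing $\Phi=\Phi_\pm$, its logarithmic derivative is
$$\pm2\,dv+\frac{d\Phi}\Phi=c_1w(R)\,dR+d\log\big(w(R)R'\big).$$
Since $dv$ is not simple, $c_1\ne0$ and $w$ is $1$ or $1+1/z$. In either case (R1) gives $c_1R=\pm2(v+a)$ for a constant $a$. Integration of (\ref{crit}) yields
$$c_1U+c_0=C(v+a)^ce^{\pm2v},$$
with $c=0$ in the first case and $c=c_1$ in the second. Hence
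\be\label{logd}\frac{\Phi'}\Phi=\frac{c-1}{v+a}+\frac1{v+a\pm c/2},\ee
and by analytic continuation this holds on all of $F(J_\pm)$.

The right side is real on an interval, so it has real coefficients. Its expansion at infinity begins with $c/v-c(a\pm\frac12)/v^2$. Thus $c$ is real, and so is $a$ unless $c=0$, when $a$ is irrelevant. This is $(L_\pm)$.
\end{proof}

Whenever a closed form exists, it therefore needs only elementary functions, one quadrature and one evaluation of $W$.

\subsection{Full cycles with analytic coefficients}

When the coefficients are analytic at the origin, the conditions on the two sides constrain each other.

\begin{theorem}\label{analytic}
Let $f$ and $g$ be analytic at the origin and satisfy (H); for instance, let them be polynomials. The following are equivalent:
\begin{itemize}
\item[(i)] the full cycle map is solvable;
\item[(ii)] both half cycle maps are solvable;
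\item[(iii)] the origin is a centre, or $g=\mu fF(1+\epsilon F)$ with $\mu>0$ and $\epsilon\in\{0,1,-1\}$.
\end{itemize}
\end{theorem}

\begin{proof}
All three statements hold for a centre, so we exclude this case. By analyticity, if the identity (\ref{L}) holds on one side then it holds on both.

(iii)$\Rightarrow$(i). Both conditions $(L_\pm)$ hold, with $c=1+|\epsilon|$ and $a=(\epsilon\mp1)/2$. We compose the two formulae (\ref{W}).

(i)$\Rightarrow$(ii). Let $u_0,u_1,u_2$ be the values of $F$ at three consecutive turning points, the first in $J_+$. Differentiating (\ref{turn}) with respect to $u_0$ gives
$$e^{-2u_1}\Phi_-(u_1)u_1'=e^{-2u_0}\Phi_+(u_0),\qquad e^{2u_1}\Phi_-(u_1)u_1'=e^{2u_2}\Phi_+(u_2)u_2'.$$
Their quotient is
$$e^{4u_1}=e^{2u_0+2u_2}\,\Phi_+(u_2)\,u_2'/\Phi_+(u_0).$$
As $u_2(u_0)$ has a closed form, so does $u_1(u_0)$. Thus $\sigma_-$ is solvable, and $(L_-)$ holds by Theorem \ref{main}. The same identity holds on $J_+$, so the derivation of Proposition \ref{formula} also inverts $V^-$ there. Hence $\sigma_-^{-1}$ is given by an explicit formula throughout its domain, and $\sigma_+=(\sigma_+\circ\sigma_-)\circ\sigma_-^{-1}$ is solvable.

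(ii)$\Rightarrow$(iii). By Theorem \ref{main}, $(L_+)$ holds with constants $(a,c)$ and $(L_-)$ with constants $(\tilde a,\tilde c)$. Both identities hold on both sides, so
$$\frac{c-1}{u+a}+\frac1{u+a+c/2}=\frac{\tilde c-1}{u+\tilde a}+\frac1{u+\tilde a-\tilde c/2}.$$
The behaviour at infinity gives $\tilde c=c$. If $c\notin\{0,1,2\}$, each side has two distinct poles with the different residues $c-1$ and $1$. Matching them gives $a=\tilde a$ and $c/2=-c/2$, which is impossible.

Hence $c\in\{0,1,2\}$, and near the origin $g=f\,\Phi(F)$ with
$$\Phi(u)=A,\qquad A(u+a+\tfrac12)\qquad\mbox{or}\qquad A(u+a)(u+a+1).$$
By Lemma \ref{centre}, $f$ does not change sign. Since $g$ does, $\Phi(0)=0$. This leaves $\Phi=\mu u(1+\epsilon u)$ with $\epsilon\in\{0,1,-1\}$. Finally $\mu>0$, because $fF=(F^2/2)'$ has the sign of $x$.
\end{proof}

The reflection $x\mapsto-x$ exchanges $\epsilon=1$ and $\epsilon=-1$. For $\epsilon=1$ the potentials are
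$$V^+=\frac\mu2F^2e^{2F},\qquad V^-=\frac\mu2\big(1-(1+F)^2e^{-2F}\big).$$
If $f\ge0$ and $u_i=F(x_i)$, the recursion (\ref{W}) reads
\be\label{new}u_{i+1}=\begin{cases}W_0\big(-u_ie^{u_i}\big),&u_i<0,\\[2pt]-1-W_0\big(-(1+u_i)e^{-1-u_i}\big),&u_i>0.\end{cases}\ee

\subsection{Examples with constant drag}

Let $f=\gamma>0$, so that $F=\gamma x$. By Lemma \ref{centre} the origin is never a centre.

\paragraph{Polynomial springs.} By Theorem \ref{analytic}, the only polynomial forces with a solvable full cycle are $g=\omega^2x$ and $g=\omega^2(x\pm\gamma x^2)$. For
$$\ddot x+\gamma\dot x|\dot x|+\omega^2(x+\gamma x^2)=0$$
the force is restoring whenever $\gamma x>-1$. The recursion (\ref{new}), with $u_i=\gamma x_i$, maps $(0,\infty)$ into $(-1,0)$ and $(-1,0)$ into $(0,W_0(1/e))$. It therefore gives all the amplitudes after any release from rest with $0\neq\gamma x_0>-1$, however large.

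For the Duffing force $g=\omega^2x+\beta x^3$ with $\beta\ne0$, the function $\Phi'/\Phi$ has three poles. Hence (\ref{logd}) fails, and neither half cycle is solvable.

\paragraph{Odd springs and real powers.} For odd $g$ the conditions $(L_+)$ and $(L_-)$ are equivalent. In (\ref{gL}), the requirement $g(0)=0$ means that either $a=0$ and $c>1$, or $a=-c/2\ne0$. The solvable odd forces satisfying (H) are therefore exactly
\be\label{odd}g=\omega^2\sgn(x)|x|^\alpha\Big(1+\frac{2\gamma|x|}{\alpha+1}\Big)\quad(\alpha>0),\qquad g=\omega^2x\Big(1-\frac{2\gamma|x|}c\Big)^{c-1}\quad(c\ne0).\ee
Only the linear spring among them satisfies (\ref{chi}). For the first family, with $c=\alpha+1$,
$$|x_{i+1}|=\frac c{2\gamma}\,W_0\!\left(\frac{2\gamma}c\Big[\int_0^{|x_i|}e^{-2\gamma s}s^{c-1}(c+2\gamma s)\,ds\Big]^{1/c}\right).$$
The pure power $\sgn(x)|x|^\alpha$ occurs in (\ref{odd}) only for $\alpha=1$. For every other $\alpha>0$, the implicit relation of \cite{KR} cannot be solved for the next amplitude in closed form.

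\paragraph{The pendulum.} The force $g=\sin x$ does not satisfy (H), but Theorem \ref{inv} applies in the variable $s=e^{ix}$. Up to additive and multiplicative constants, $V^+$ equals $U(s)=s^\lambda Q(s)$, where $\lambda=-2i\gamma$ and $Q=2\gamma\sin x-\cos x$. The function $Q$ is rational in $s$, with a simple pole at $0$ and two simple nonzero roots.

If $y=e^{i\sigma_+(x)}$ were algebraic in $s$, then $(y/s)^\lambda=Q(s)/Q(y)$ and (R2) would make $\sigma_+(x)-x$ constant. But $\sigma_+$ is decreasing.

If (\ref{crit}) held, then $c_0=0$, because $U/U'$ is rational and $U'$ is not algebraic. So $dU/U=c_1w(R)\,dR$. The left side is simple and has poles, which forces $w=1/z$. All residues then lie in $c_1\mathbb Z$. On any covering curve, however, $dU/U$ has residues which are positive integer multiples of $1$ and of $\lambda-1$, and their ratio is not real.

Hence $\sigma_+$ is not solvable, and by symmetry neither is $\sigma_-$.

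\section{Conclusion}

For a class containing all polynomial and power law coefficients, we have determined which quadratically damped oscillators have closed form amplitudes. The Chiellini condition is the member $c=1$ of a continuous family of solvable cases. For analytic coefficients the only additional member, centres aside, is $c=2$, with the recursion (\ref{new}) and its mirror image.

Some restriction such as (H) is needed for this list to be complete. Takahashi's force $g=1-e^{-4\gamma x}$ \cite{Takahashi} lies outside (H), and its half cycle maps are algebraic in $e^{2\gamma x}$. Theorem \ref{inv} remains a necessary and sufficient criterion for this force, and for all rational $f$ and $g$, although we have not turned it into an explicit list in that generality. We have also left open the corresponding question for the periods of the cycles.

\begin{thebibliography}{99}

\bibitem{BCDJ} M. Bronstein, R. M. Corless, J. H. Davenport and D. J. Jeffrey, Algebraic properties of the Lambert $W$ function from a result of Rosenlicht and of Liouville, Integral Transforms Spec. Funct. 19 (2008) 709--712.

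\bibitem{Chiellini} A. Chiellini, Sull'integrazione dell'equazione differenziale $y'+Py^2+Qy^3=0$, Boll. Unione Mat. Ital. 10 (1931) 301--307.

\bibitem{Corless} R. M. Corless, G. H. Gonnet, D. E. G. Hare, D. J. Jeffrey and D. E. Knuth, On the Lambert $W$ function, Adv. Comput. Math. 5 (1996) 329--359.

\bibitem{Cveticanin} L. Cveticanin, Oscillator with strong quadratic damping force, Publ. Inst. Math. (Beograd) (N.S.) 85(99) (2009) 119--130.

\bibitem{GFG} A. Genda, A. Fidlin and O. V. Gendelman, Basins of attraction and dynamic integrity in 1-DOF autonomous systems with quadratic drag, Nonlinear Dynam. 114 (2026) 1089.

\bibitem{Hebisch} W. Hebisch, Symbolic integration in the spirit of Liouville, Abel and Lie, arXiv:2104.06226.

\bibitem{JK} R. Jaoui and J. Kirby, Integration in finite terms and exponentially algebraic functions, arXiv:2510.26248.

\bibitem{Klotter} K. Klotter, Free oscillations of systems having quadratic damping and arbitrary restoring forces, J. Appl. Mech. 22 (1955) 493--499.

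\bibitem{KR} I. Kovacic and Z. Rakaric, Study of oscillators with a non-negative real-power restoring force and quadratic damping, Nonlinear Dynam. 64 (2011) 293--304.

\bibitem{LC} S. K. Lai and K. W. Chow, Exact solutions for oscillators with quadratic damping and mixed-parity nonlinearity, Phys. Scr. 85 (2012) 045006.

\bibitem{PGG} A. Pandey, A. Ghose Choudhury and P. Guha, Cheillini integrability and quadratically damped oscillators, arXiv:1608.07377.

\bibitem{PGG2} A. Pandey, A. Ghose Choudhury and P. Guha, Quadratically damped oscillators with non-linear restoring force, arXiv:1610.07821.

\bibitem{vdPS} M. van der Put and M. F. Singer, \textit{Galois Theory of Linear Differential Equations}, Springer, Berlin, 2003.

\bibitem{Rosenlicht} M. Rosenlicht, On the explicit solvability of certain transcendental equations, Publ. Math. IH\'ES 36 (1969) 15--22.

\bibitem{Takahashi} D. A. Takahashi, Newton's equation of motion with quadratic drag force and Toda's potential as a solvable one, arXiv:1712.09189.

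\end{thebibliography}

\end{document}
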